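# A Four-Moment Barrier for Robust Covariance Estimation in Large Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ Gaussian samples of dimension $N$, with $N$ proportional to $n$, of which a fraction $\varepsilon<1/2$ is replaced by arbitrary vectors. We determine which functionals $\frac1N\operatorname{tr}f(\mathbf C_N)$ of the population covariance matrix can be recovered efficiently. All of them can be recovered in exponential time. If $f$ is a polynomial of degree at most four, any fixed accuracy is attainable in polynomial time. For every other continuous $f$, we construct two models in which the functional has different limits and which no polynomial of degree $n^{1/20}$ in the data can separate. The same construction hides the collapse of a constant fraction of the eigenvalues. For affine equivariant estimators, a class containing Maronna's M-estimators, a constant fraction of the spectrum can be attacked in this sense even by outliers that are independent of the legitimate data.

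## I. Introduction

When the dimension $N$ is comparable to the sample size $n$, the population covariance matrix $\mathbf C_N$ cannot be estimated consistently, but its eigenvalue distribution can [1]–[3]. Many quantities of interest depend only on this distribution, among them the spectral moments, $\frac1N\log\det\mathbf C_N$ and $\frac1N\operatorname{tr}\mathbf C_N^{-1}$. Their usual estimators offer no protection against outliers.

The classical remedy is an M-estimator of scatter [4], [5]. Morales-Jimenez, Couillet and McKay [6] characterized Maronna's estimator for large $N,n$ in the presence of deterministic outliers. They found that it can attenuate isolated outliers and improve the low-order moments of the spectrum, but that it loses its power when the outliers align. They distinguished local information, such as an isolated eigenvalue, from global information, such as a functional of all eigenvalues. How to design a robust estimator for either purpose was left open.

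For local information, the limits of efficient computation are now well understood. With a constant fraction of outliers, polynomial-time estimation in spectral norm is possible from about $N^2$ samples [7], [8]. Statistical query and low-degree lower bounds indicate that this many are needed [8]–[10]. However, these lower bounds hide a single direction, which moves a global functional by only $O(1/N)$. They leave open whether global information is efficiently accessible when $n$ is proportional to $N$.

We show that the first four spectral moments are accessible, and that every other linear spectral statistic meets a low-degree barrier. To our knowledge, neither the estimators of the third and fourth moments nor a barrier of this global kind were previously known.

The estimator combines the cycle statistics of Kong and Valiant [3], the overlap argument of sum-of-squares robust estimation [11], and Kikuchi matrices [12]. The fourth moment is a borderline case in which no logarithm can be lost. Log-free Kikuchi bounds are known for tensors with independent entries [13], [14]. We obtain one for the dependent entries arising here by adapting the comparison method of Bandeira and van Handel [15] to matrix coefficients.

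The lower bound is a form of quiet planting [16]. We prescribe the angles between the column space of the data and a hidden coordinate subspace. As in [17], symmetry drives the low-degree calculation, here through harmonic analysis on the Grassmannian.

Section II describes the model and Section III states the main result. Sections IV and V treat ill-conditioned covariance matrices and deterministic outliers, and Section VI concludes. Proofs are given in the appendices.

*Notations:* Samples are the rows of the data matrix, and $\mathbf X_S$ consists of the rows indexed by $S$. The spectral norm is $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\dagger$ is the Hermitian transpose. We write $[n]=\{1,\dots,n\}$ and $\overset d=$ for equality in law. The letter $C$ denotes constants independent of $n$, which may change from line to line. A *quartic* is a polynomial of degree at most four.

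## II. System Model and Motivation

Fix $0<a<b$ and $\varepsilon\in(0,1/2)$.

**Assumption 1 (Growth rate).** As $n\to\infty$, $N/n\to c\in(0,\infty)$.

**Assumption 2 (Contamination).** The rows $\mathbf x_1,\dots,\mathbf x_n$ of $\mathbf X$ are independent $\mathcal N(0,\mathbf C_N)$ vectors in $\mathbb R^N$. An adversary who sees $\mathbf X$ and $\mathbf C_N$ replaces at most $\varepsilon n$ rows by arbitrary vectors. We observe the resulting matrix $\mathbf Y$.

Except in Section IV, the spectrum of $\mathbf C_N$ lies in $[a,b]$. For $f$ continuous on $[a,b]$, the target is
$$\theta_f=\frac1N\operatorname{tr}f(\mathbf C_N).$$
The moments $M_k=\frac1N\operatorname{tr}\mathbf C_N^k$ are special cases. An estimator $\hat\theta$, possibly randomized, is *$\delta$-accurate* if
$$\limsup_n\ \sup\ \Pr\big[|\hat\theta-\theta_f|>\delta\big]\le\delta,$$
where the supremum runs over all admissible covariance matrices and adversaries.

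Excluding all polynomial-time estimators is beyond current complexity theory, so we use the low-degree framework [18]. For two laws $\mathbb P_n,\mathbb Q_n$ of the data, let
$$\operatorname{Adv}_D(\mathbb P_n,\mathbb Q_n)=\sup\big\{|\mathrm E_{\mathbb P_n}g-\mathrm E_{\mathbb Q_n}g|:\ \deg g\le D,\ \operatorname{Var}_{\mathbb Q_n}g\le1\big\},$$
where $g$ is a real polynomial in the entries of $\mathbf Y$. We call the two laws *low-degree indistinguishable* if $\operatorname{Adv}_D\to0$ for $D=n^{1/20}$.

Our lower bounds are unconditional statements about polynomials. They are standard evidence that testing requires time $\exp(n^{\Omega(1)})$. They do not prove it, and the heuristic has known exceptions [19], [20].

## III. Main Result

**Theorem 1 (Four-moment dichotomy).** *Let Assumptions 1–2 hold and let $f$ be continuous on $[a,b]$.*

*(i) For every $\delta>0$, there is a $\delta$-accurate estimator of $\theta_f$ running in time $2^{O(n)}$.*

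*(ii) If $f$ is a quartic, then for every $\delta>0$ there is a $\delta$-accurate estimator running in polynomial time. The exponent depends on $\delta$.*

*(iii) If $f$ is not a quartic, there are constants $\theta_0\ne\theta_1$ and two low-degree indistinguishable models, each with a random covariance matrix whose spectrum lies in $[a,b]$ with probability tending to one, such that:*

- *under $\mathbb Q_n$, there are no outliers and $\theta_f\to\theta_0$ in probability;*
- *under $\mathbb P_n$, there are at most $\varepsilon n$ outliers and $\theta_f\to\theta_1$ in probability.*

Any $\delta$-accurate estimator with $\delta<|\theta_0-\theta_1|/3$ distinguishes the two models of (iii) with error probabilities at most $\delta+o(1)$. Thus $M_1,\dots,M_4$ are efficiently estimable for every $\varepsilon<1/2$. In contrast, $M_5$, the log-determinant and the trace of the inverse meet the barrier for every $\varepsilon>0$ and every $c$. Part (i) is elementary, and shows that this barrier is computational.

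**Remark 1 (Why four).** The following heuristic is not used in the proofs. For distinct samples, $\frac1N\langle\mathbf x_1,\mathbf x_2\rangle\cdots\langle\mathbf x_k,\mathbf x_1\rangle$ has mean $M_k$ and, for $k\ge2$, standard deviation of order $N^{k/2-1}$. Efficient certificates control the averages of a random $k$-index array over all large boxes to within $n^{-k/4}$ standard deviations. The resulting error $N^{k/4-1}$ vanishes for $k\le3$ and diverges for $k\ge5$.

**Remark 2 (The adversary).** In (iii), the outliers occupy uniformly random positions and depend only on the retained samples. An adversary who merely adds samples after seeing the data is therefore enough.

**Remark 3 (Noise).** Lattice methods can exploit exact arithmetic relations that low-degree polynomials miss [19]. Such relations can be removed from (iii) by adding independent $\mathcal N(0,\sigma^2)$ noise to all entries, for a small constant $\sigma$. This replaces $\mathbf C_N$ by $\mathbf C_N+\sigma^2\mathbf I$ and preserves the gap between the two limits. It cannot increase $\operatorname{Adv}_D$, because averaging $g$ over the noise increases neither its degree nor its variance.

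## IV. Ill-Conditioned Covariance Scenario

Without a lower bound on the spectrum, the hidden error can be arbitrarily large.

**Theorem 2 (Hidden collapse).** *Under Assumptions 1–2, there is $\gamma>0$ such that, for any sequence $\eta_n\in(0,1/2)$, the following two models can be made low-degree indistinguishable:*

- *under $\mathbb Q_n$, there are no outliers, and the spectrum of $\mathbf C_N$ lies in $[1/2,1]$ with probability tending to one;*
- *under $\mathbb P_n$, there are at most $\varepsilon n$ outliers, and for all large $n$ at least $\gamma N$ eigenvalues of $\mathbf C_N$ equal $\eta_n$.*

The single hidden direction of [9] is thus replaced by a linear number of directions. An estimator that approximates all but $o(N)$ eigenvalues within any prescribed factor would distinguish these models, for suitable $\eta_n$.

## V. Deterministic Outliers Scenario

In [6], the outliers do not depend on the legitimate data, and the estimator is affine equivariant:
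$$\hat{\mathbf C}(\mathbf YA)=A^T\hat{\mathbf C}(\mathbf Y)A\quad\text{for all invertible }A.$$
For such estimators, adaptive outliers are unnecessary. Let $\mathbb W_n$ be the law of an $n\times N$ standard Gaussian matrix.

**Theorem 3 (Equivariant estimators).** *Let Assumption 1 hold with $c<1$. There is $\gamma>0$ such that, for any sequence $\Lambda_n\ge1$, one can find*

- *a way to contaminate $\mathbb W_n$ by at most $\varepsilon n$ outliers drawn independently of the legitimate data, and*
- *a law $\mathbb P_n$ that is low-degree indistinguishable from $\mathbb W_n$,*

*with the following property. Suppose that an affine equivariant estimator has at most $\gamma N$ eigenvalues outside $[\Lambda_n^{-1},\Lambda_n]$ with probability tending to one, on both the clean and the contaminated data. Then one call to this estimator and one eigenvalue computation distinguish $\mathbb P_n$ from $\mathbb W_n$ with vanishing error.*

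The hypothesis is satisfied by any equivariant estimator whose spectrum stays bounded away from zero and infinity, uniformly over deterministic outliers. In the low-degree sense, the failure against aligned outliers observed in [6] is therefore shared by every efficient equivariant estimator, and it affects the bulk of the spectrum.

## VI. Discussion and Concluding Remarks

In the proportional regime, global information about the covariance matrix survives any contamination below one half. Among linear spectral statistics, those determined by the first four moments can be recovered in polynomial time. For all the others, we have exhibited instances on which polynomials of degree $n^{1/20}$ fail.

Three limitations should be noted. The estimator of Theorem 1(ii) is a large semidefinite program, and is of theoretical interest. The exponent $1/20$ has not been optimized. Finally, we claim no barrier for non-equivariant estimators facing outliers that are independent of the data.

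## Appendix A: Proof of Theorem 1

### A. Exhaustive search

By the Weierstrass theorem, we may assume that $f$ is a polynomial. Let $n_0=n-2\lfloor\varepsilon n\rfloor$. For $|S|=n_0$, put $\hat M_k(S)=\frac1N\operatorname{tr}(\mathbf X_S^T\mathbf X_S/n_0)^k$.

With probability tending to one, $\|\mathbf X\|\le C\sqrt n$. On this event, for all $S$, $\hat M_k(S)$ equals $\frac1N\sum_i\varphi(\sigma_i)$, where the $\sigma_i$ are the singular values of $\mathbf X_S/\sqrt{n_0}$ and $\varphi$ is a fixed Lipschitz truncation of $t^{2k}$. By the Hoffman–Wielandt inequality, this sum is an $O(1/n)$-Lipschitz function of the underlying standard Gaussian variables. It deviates from its mean by more than $\eta$ with probability at most $2e^{-\eta^2n^2/C}$, which permits a union bound over all $S$.

By the Marchenko–Pastur moment relations [2], the mean equals $M_k$ plus a polynomial in $N/n_0,M_1,\dots,M_{k-1}$, up to a uniform $o(1)$ term. Solving this triangular system gives estimates $\hat\theta(S)$ that are consistent simultaneously for all uncorrupted $S$.

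Compute $\hat\theta(S)$ from the observed rows for every $S$. Search for a set $S'$ of $n-\lfloor\varepsilon n\rfloor$ rows such that the values $\hat\theta(S)$, $S\subset S'$, lie within $\delta/2$ of one another, and return one of these values. With probability tending to one, the legitimate rows provide such a set. Moreover, every $S'$ contains an uncorrupted $S$ of size $n_0$. This proves (i).

### B. The polynomial-time estimator

It suffices to estimate $M_k$ for $k\le4$. Fix $\varepsilon'\in(\varepsilon,1/2)$ and let $m=\lfloor n/4\rfloor$. Draw $k$ disjoint groups of $m$ rows at random. With probability tending to one, each group contains at most $\varepsilon'm$ outliers. Let $S_j\subset[m]$ index the uncorrupted rows of group $j$, and put $S=S_1\times\dots\times S_k$.

For $\alpha=(i_1,\dots,i_k)\in[m]^k$, define
$$T_\alpha=\frac1N\operatorname{tr}\big(\mathbf y_{1,i_1}\mathbf y_{1,i_1}^T\cdots\mathbf y_{k,i_k}\mathbf y_{k,i_k}^T\big),$$
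where $\mathbf y_{j,i}$ is the $i$-th sample of group $j$. Define $T^\circ$ in the same way from $\mathbf X$. Then $\mathrm ET^\circ_\alpha=M_k$, and $T=T^\circ$ on $S$.

Introduce variables $u_{j,i}$ subject to $u_{j,i}^2=1$. For $d\ge4$, let $\mathcal E_d$ be the set of *pseudo-expectations*. These are the linear functionals $\tilde{\mathrm E}$ on polynomials of degree at most $2d$ such that $\tilde{\mathrm E}1=1$ and $\tilde{\mathrm E}p^2\ge0$ whenever $\deg p\le d$. For an array $A$ with $r\le4$ indices, set
$$\|A\|_d=m^{-r}\max_{\tilde{\mathrm E}\in\mathcal E_d}\tilde{\mathrm E}\sum_\alpha A_\alpha u^\alpha,\qquad u^\alpha=u_{1,i_1}\cdots u_{r,i_r}.$$
This is a seminorm, it is nonincreasing in $d$, and the all-ones array has seminorm one.

Replacing variables by their negatives or by constants $\pm1$ maps $\mathcal E_d$ into itself. Put $w_{j,i}=(1+u_{j,i})/2$. By multilinearity,
$$\|\mathbf 1_SA\|_d\le\|A\|_d,\qquad\Big|\sum_{\alpha\in S}A_\alpha\,\tilde{\mathrm E}w^\alpha\Big|\le m^k\|A\|_d\quad(\tilde{\mathrm E}\in\mathcal E_d).\tag{1}$$

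Fix $\eta>0$. The estimator returns any $\tau$, on a grid of mesh $\eta$ in $[0,b^k]$, for which some $\tilde{\mathrm E}\in\mathcal E_d$ satisfies
$$\tilde{\mathrm E}\Big[w_{1,i_1}\cdots w_{j-1,i_{j-1}}\Big(\sum_iw_{j,i}-(1-\varepsilon')m\Big)\Big]\ge0\quad\text{for all }j\le k\text{ and all indices},\tag{2}$$
$$\big\|\big((T_\alpha-\tau)\,\tilde{\mathrm E}w^\alpha\big)_\alpha\big\|_d\le2\eta.\tag{3}$$
After dualizing the maximum in (3), this is a semidefinite program of size $n^{O(d)}$. To bound its coefficients, first set to zero all samples of squared norm above $2bN$. With probability tending to one, this affects no legitimate sample. Inverse-polynomial numerical errors then change the estimates below only by $o(1)$.

Suppose that $\|T^\circ-M_k\|_d\le\eta$. By Lemma 3 of Appendix B and Markov's inequality, this has probability arbitrarily close to one when $d$ is a large enough constant.

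The program is then feasible. Take $\tilde{\mathrm E}$ to be evaluation at $w_{j,i}=\mathbf 1_{\{i\in S_j\}}$, take $|\tau-M_k|\le\eta$, and apply the first part of (1).

Now consider any solution. Let $\omega$ be a product of $w$-variables from the groups preceding $j$. Both $\omega$ and $\omega(1-w_{j,i})$ equal their own squares, so their pseudo-expectations are nonnegative. Hence (2) gives
$$\tilde{\mathrm E}\Big[\omega\sum_{i\in S_j}w_{j,i}\Big]\ge(1-2\varepsilon')m\,\tilde{\mathrm E}\omega.$$
By induction, $\sum_{\alpha\in S}\tilde{\mathrm E}w^\alpha\ge((1-2\varepsilon')m)^k$. On the other hand, (1) and (3) give
$$\Big|\sum_{\alpha\in S}(T^\circ_\alpha-\tau)\tilde{\mathrm E}w^\alpha\Big|\le2\eta m^k,\qquad\Big|\sum_{\alpha\in S}(T^\circ_\alpha-M_k)\tilde{\mathrm E}w^\alpha\Big|\le\eta m^k.$$
Subtracting yields $|\tau-M_k|\le3\eta(1-2\varepsilon')^{-k}$. This proves (ii).

### C. The hard instances

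Fix $0<\kappa<\min(\varepsilon,c/2,1/18)$ and put $K=\lfloor\kappa n\rfloor$. We work with complex $n\times K$ matrices $Z$, and convert them into real data by
$$\iota(Z)=\sqrt v\,\big[\sqrt2\operatorname{Re}Z,\ \sqrt2\operatorname{Im}Z,\ G\big].$$
Here $v>0$ is a constant and $G$ is an independent $n\times(N-2K)$ standard Gaussian matrix. Suppose that a row of $Z$ is circular Gaussian with covariance $\Sigma$. Then the corresponding real row is Gaussian, and its covariance eigenvalues are those of $v\Sigma$, each taken twice, together with $N-2K$ copies of $v$.

**Planting angles.** For rank-$K$ orthogonal projectors $P,P'$ on $\mathbb C^n$, let $\zeta(P,P')\in[0,1]^K$ list the $K$ largest eigenvalues of $P'PP'$. Let $B$ be a uniform $K$-subset of $[n]$, with coordinate projector $\Pi_B$.

Given a law $\mu$ on $[0,1]^K$, draw $\zeta\sim\mu$ independently of $B$. Then draw $P$ uniformly subject to $\zeta(P,\Pi_B)=\zeta$, and let the columns of $U$ be a uniform orthonormal basis of the range of $P$.

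The projector $P$ is Haar distributed when $\mu$ is the Jacobi ensemble
$$\mu_0(d\zeta)\propto\prod_{i<j}(\zeta_i-\zeta_j)^2\prod_i(1-\zeta_i)^{n-2K}\,d\zeta.$$
Under $\mu_0$, the empirical measure of $\zeta$ converges in probability to a law $\omega_\kappa$ whose support is $I=[0,4\kappa(1-\kappa)]$ [21], [22]. Also, $\max_i\zeta_i\le9\kappa$ with probability tending to one. Indeed, if $P$ projects onto the columns of a Gaussian matrix $Z$, then $\max_i\zeta_i\le\|Z_B\|^2/\sigma_{\min}(Z)^2$, which tends to $4\kappa/(1-\sqrt\kappa)^2$ [23].

Define
$$p_r(\zeta)=\sum_i\zeta_i^r,\qquad\rho(\zeta)=\sup_{r\ge1}\big|p_r(\zeta)-\mathrm E_{\mu_0}p_r\big|^{1/r}.$$
The terms with $r\ge5$ are always at most $K^{1/5}$. The next result is proved in Appendix C.

**Proposition 1.** *Let $R$ be a $K\times K$ random matrix, independent of $U$, with finite moments and a left unitarily invariant law. Suppose that $\mathrm E_\mu\rho^q\le(Cn^{1/5})^q$ for all integers $1\le q\le n^{1/20}$. Then the law of $\iota(UR)$ under $\mu$ is low-degree indistinguishable from its law under $\mu_0$.*

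**The legitimate samples are exactly Gaussian.** Call a random matrix *bi-invariant* if its law is unchanged by left and right unitary multiplication. Such a law is determined by the law of the singular values. In particular, a square bi-invariant matrix has the same law as its adjoint. Hence independent square bi-invariant matrices satisfy
$$AA'\overset d=(AA')^\dagger=A'^\dagger A^\dagger\overset d=A'A.\tag{4}$$

Write a $p\times K$ standard complex Gaussian matrix as $G_p=O_pR_p$. Here $O_p$ has Haar orthonormal columns, and $R_p$ is an independent bi-invariant $K\times K$ matrix. Let $A_\zeta$ be bi-invariant with singular values $\sqrt{1-\zeta_i}$. All factors in the products below are independent.

Take $Z=UR_{n-K}$. Given $B$, the block $U_{B^c}$ is bi-invariant with singular values $\sqrt{1-\zeta_i}$. By (4),
$$Z_{B^c}\overset d=O_{n-K}A_\zeta R_{n-K}\overset d=O_{n-K}R_{n-K}A_\zeta\overset d=G_{n-K}A_\zeta.$$
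Thus the rows outside $B$ are distributed as Gaussian samples with the random covariance $A_\zeta^\dagger A_\zeta$. An adversary can produce $Z$ from the clean sample $G_nA_\zeta$: choose $B$ uniformly, and redraw its rows from the conditional law of $Z_B$ given $(B,Z_{B^c})$. This defines $\mathbb P_n$, the law of $\iota(Z)$, as a model satisfying Assumption 2.

When $\mu=\mu_0$, the whole matrix is a clean sample. Indeed, deleting the rows $B$ from $G_n=O_nR_n$ shows that $R_{n-K}\overset d=A_\zeta R_n\overset d=R_nA_\zeta$, with $\zeta\sim\mu_0$. Therefore $Z\overset d=G_nA_\zeta$. This defines $\mathbb Q_n$.

In both models, the covariance eigenvalues are $v(1-\zeta_i)$, each taken twice, together with $N-2K$ copies of $v$.

**Choice of the angles.** Let $t_1,\dots,t_5\in I$ be the nodes of the five-point Gauss quadrature of $\omega_\kappa$. Their Lagrange polynomials $L_j$ are quartics and satisfy $\int L_j\,d\omega_\kappa>0$. Let $\omega_n$ be the mean empirical measure under $\mu_0$, so that $\omega_n\to\omega_\kappa$. For $t_0\in[0,1]$, put
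$$\nu_n=s\,\delta_{t_0}+\sum_{j=1}^5\Big(\int L_j\,d\omega_n-sL_j(t_0)\Big)\delta_{t_j}.$$
There is $s_0>0$, independent of $t_0$, such that $\nu_n$ is a probability measure for $0<s\le s_0$ and all large $n$. It integrates quartics exactly as $\omega_n$ does.

Let $\mu$ be the point mass at a vector $\zeta$ whose multiplicities are within one of the masses of $K\nu_n$. Then $p_r(\zeta)-\mathrm E_{\mu_0}p_r=O(1)$ for $r\le4$. Hence $\rho(\zeta)\le Cn^{1/5}$, and Proposition 1 applies.

*Proof of (iii).* Since $f$ is not a quartic and $(a,b)$ is connected, there is $y\in(a,b)$ such that $f$ is not a quartic on any neighborhood of $y$. Take $v=y/(1-\kappa)$, with $\kappa$ small enough that $a<v(1-9\kappa)$ and $v<b$. Since $\kappa$ is interior to $I$, the function $\varphi(t)=f(v(1-t))$ is not a quartic on $I$.

Let $h$ be the quartic interpolating $\varphi$ at $t_1,\dots,t_5$, and choose $t_0\in I$ with $\varphi(t_0)\ne h(t_0)$. The difference between the limits of $\theta_f$ under $\mathbb P_n$ and $\mathbb Q_n$ is
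$$\frac{2\kappa}c\Big(\int(h-\varphi)\,d\omega_\kappa+s\big(\varphi(t_0)-h(t_0)\big)\Big).$$
This is a nonconstant function of $s$, so it is nonzero for some $s\in(0,s_0]$. ∎

*Proof of Theorem 2.* Use the same construction with $v=1$, $t_0=1-\eta_n$ and $s=s_0$. Under $\mathbb P_n$, at least $2(s_0K-1)$ eigenvalues equal $\eta_n$. Under $\mathbb Q_n$, the spectrum lies in $[1-9\kappa,1]$ with probability tending to one. ∎

## Appendix B: Random Matrix Results

The first lemma is a matrix-coefficient form of the bound in [15].

**Lemma 1.** *Let $H$ be the block matrix $(g_{ij}a_{ij})_{i,j\le m}$, where the $g_{ij}$ are independent standard Gaussians and the $a_{ij}$ are fixed real matrices of equal size. Let $M\ge2$ be the number of rows of $H$, and put*
$$\sigma^2=\max\Big\{\max_i\Big\|\sum_ja_{ij}a_{ij}^T\Big\|,\ \max_j\Big\|\sum_ia_{ij}^Ta_{ij}\Big\|\Big\},\qquad\sigma_*=\max_{i,j}\|a_{ij}\|.$$
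*Then $\mathrm E\|H\|\le C(\sigma+\sigma_*\sqrt{\log M})$ for an absolute constant $C$.*

*Proof.* Normalize $\sigma_*=1$. Expand $\mathrm E\operatorname{tr}(HH^T)^q$ over closed walks of length $2q$, and apply Wick's formula. Each pairing $\pi$ of the steps identifies the positions of the walk into $v(\pi)$ classes, and the labels of these classes are summed freely over $[m]$.

Fix $\pi$ and the label of the starting class. Call any other class *alive* at time $t$ if it is visited both at a time $\le t$ and at a time $\ge t$. Let $M_t$ be the block matrix whose rows and columns are indexed by the labelings of the classes alive at times $t-1$ and $t$, respectively. Its block is the $t$-th factor of the walk ($a_{ij}$ or $a_{ij}^T$) if the two labelings are compatible, and zero otherwise. The sum over all labelings of the product of the factors is then $M_1\cdots M_{2q}$.

No step both leaves a class for the last time and enters a class for the first time, because its partner step joins the same two classes. Consequently, $M_t$ is a direct sum of:

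- block rows, if a class becomes alive;
- block columns, if a class ceases to be alive;
- single blocks, otherwise.

Its norm is at most $\sigma$ in the first two cases, each of which occurs $v(\pi)-1$ times, and at most $1$ in the third. Thus $\pi$ contributes at most $M\sigma^{2(v(\pi)-1)}$.

For an $r\times r$ standard Gaussian matrix $G$, the same expansion gives $\mathrm E\operatorname{tr}(GG^T)^q=\sum_\pi r^{v(\pi)}$. With $r=\lceil\sigma^2\rceil$, we obtain
$$\mathrm E\|H\|^{2q}\le\frac Mr\,\mathrm E\operatorname{tr}(GG^T)^q\le M\,\mathrm E\|G\|^{2q}\le M\big(C(\sqrt r+\sqrt q)\big)^{2q}.$$
Take $q=\lceil\log M\rceil$. ∎

**Lemma 2.** *Let $A,X,Z$ be independent $m\times m$ standard Gaussian matrices, and let $B$ be a fixed $m\times m$ matrix. In four groups of sign variables $u,v,w,z$, define*
$$Q=\sum_{i,j,k,l}A_{ij}X_{jk}B_{kl}Z_{li}\,u_iv_jw_kz_l.$$
*For $\ell\ge2$ and all $m$ large enough in terms of $\ell$,*
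$$\mathrm E\max_{\tilde{\mathrm E}\in\mathcal E_{2\ell}}\tilde{\mathrm E}Q\le C\,\frac{\log\ell}{\sqrt\ell}\,m^{5/2}\|B\|,$$
*where $C$ is absolute.*

*Proof.* For vectors $\phi,\psi$ of polynomials of degree at most $2\ell$, the Cauchy–Schwarz inequality gives
$$\tilde{\mathrm E}\,\phi^TH\psi\le\|H\|\,(\tilde{\mathrm E}\|\phi\|^2)^{1/2}(\tilde{\mathrm E}\|\psi\|^2)^{1/2}.\tag{5}$$

*Truncation.* Apply (5) with $\phi_{jk}=X_{jk}v_jw_k$, $\psi_{il}=Z_{li}u_iz_l$ and $H=A^T\otimes B$. This yields $\tilde{\mathrm E}Q\le\|A\|\|B\|\|X\|_F\|Z\|_F$ for arbitrary $X,Z$.

Since $Q$ is linear in each of $X$ and $Z$, deleting their entries larger than $\Lambda$ in absolute value costs at most $Ce^{-\Lambda^2/8}m^{5/2}\|B\|$ in expectation. Take $\Lambda^2=4\log\ell$. From now on, $X$ and $Z$ have independent centered entries bounded by $\Lambda$.

*The Kikuchi matrix.* On the space with orthonormal basis $(e_I)_{I\subset[m]}$, let $\partial_ke_I=\mathbf 1_{\{k\in I\}}e_{I\setminus\{k\}}$. Then
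$$\partial_k\partial_k^T\preceq\mathbf I,\qquad\partial_k\partial_{k'}^T=\partial_{k'}^T\partial_k\ \ (k\ne k'),\qquad\sum_k\partial_k^T\partial_k\,e_I=|I|e_I.\tag{6}$$
Define
$$a_{ij}=\sum_{k,l}X_{jk}B_{kl}Z_{li}\ \partial_k\otimes\partial_l^T,$$
viewed as a map from pairs of sets of sizes $(\ell,\ell-1)$ to pairs of sizes $(\ell-1,\ell)$. Let $H=(A_{ij}a_{ij})_{i,j}$.

Take $\phi_{i,I,J}=u_iw^Iz^J$ and $\psi_{j,I,J}=v_jw^Iz^J$, with these output and input sizes respectively, where $w^I=\prod_{k\in I}w_k$. Then
$$\phi^TH\psi=\binom{m-1}{\ell-1}^2Q,\qquad\|\phi\|^2=\|\psi\|^2=m\binom m\ell\binom m{\ell-1}.$$
By (5), $\tilde{\mathrm E}Q\le2m^2\|H\|/\ell$ for large $m$.

*The variance.* Fix $i$ and put $\Gamma_{kl}=B_{kl}Z_{li}$, so that $\|\Gamma\|\le\Lambda\|B\|$. By (6), $\|a_{ij}\|\le\ell\Lambda^2\|B\|$. Moreover,
$$\sum_ja_{ij}a_{ij}^T=\sum_{k,k',l,l'}(X^TX)_{kk'}\Gamma_{kl}\Gamma_{k'l'}\ \partial_k\partial_{k'}^T\otimes\partial_l^T\partial_{l'}.$$
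The terms with $k=k'$ sum to a positive semidefinite matrix bounded by
$$\Lambda^2m\ \mathbf I\otimes\sum_{l,l'}(\Gamma^T\Gamma)_{ll'}\partial_l^T\partial_{l'}\preceq\Lambda^2m\,\ell\,\|\Gamma\|^2\,\mathbf I.$$

Let $\Delta$ be $X^TX$ with its diagonal removed. Let $\Theta$ be the block column formed by the operators $\partial_k\otimes\partial_l$, so that $\|\Theta\|^2\le\ell^2$. By (6), the terms with $k\ne k'$ sum to $\Theta^T(\mathcal T\otimes\mathbf I)\Theta$, where
$$\mathcal T_{(k',l),(k,l')}=\Delta_{kk'}\Gamma_{kl}\Gamma_{k'l'}.$$
The map $\mathcal T$ sends a matrix $F$ to $(\Delta\circ(F\Gamma^T))^T\Gamma$, where $\circ$ is the entrywise product. Hence $\|\mathcal T\|\le\|\Gamma\|^2\max|\Delta_{kk'}|$. Hoeffding's inequality gives $\mathrm E\max|\Delta_{kk'}|\le C\Lambda^2\sqrt{m\log m}$.

The sums $\sum_ia_{ij}^Ta_{ij}$ have the same form after exchanging the two tensor factors and the roles of $X$ and $Z^T$. Thus the parameters in Lemma 1 satisfy
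$$\mathrm E\sigma\le(1+o(1))\Lambda^2\|B\|\sqrt{\ell m},\qquad\sigma_*\le\ell\Lambda^2\|B\|,\qquad M\le m^{2\ell}.$$
Applying that lemma conditionally on $X,Z$ gives $\mathrm E\|H\|\le C\Lambda^2\|B\|\sqrt{\ell m}$ for large $m$. This proves the claim. ∎

**Lemma 3.** *For $k\le4$ and fixed $d\ge7$, uniformly over $\mathbf C_N\preceq b\mathbf I$,*
$$\mathrm E\|T^\circ-M_k\|_d\le C\frac{\log d}{\sqrt d}+o(1),$$
*where $C$ depends only on $b$ and $c$.*

*Proof.* Write $\mathbf x\mathbf x^T=\mathbf C_N+F$ for each sample, and expand. After relabeling the groups, $T^\circ-M_k$ is a sum of at most 15 arrays
$$A_{i_1\dots i_r}=\frac1N\operatorname{tr}\big(F_{1,i_1}\mathbf C_N^{e_1}\cdots F_{r,i_r}\mathbf C_N^{e_r}\big),\qquad1\le r\le k,\quad0\le e_j\le3,$$
each of which is constant in the other $k-r$ indices.

The variables of those other indices can be absorbed into the first group by substituting $u_{1,i}\mapsto\varsigma u_{1,i}$, where $\varsigma$ is a monomial of degree at most three. Since $\varsigma^2=1$, this substitution maps $\mathcal E_d$ into $\mathcal E_{d-3}$. It therefore suffices to bound $\mathrm E\|A\|_{d-3}$, with $A$ regarded as an $r$-index array.

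For $r=1$, this is at most $\mathrm E|A_1|=O(N^{-1/2})$.

Let $r\ge2$. Each $F$ has the form $\mathbf C_N^{1/2}(gg^T-\mathbf I)\mathbf C_N^{1/2}$ with $g$ standard Gaussian. For an independent copy $g'$,
$$\mathrm E_{g'}(gg^T-g'g'^T)=gg^T-\mathbf I,\qquad gg^T-g'g'^T\overset d=gg'^T+g'g^T.$$
The second identity follows by rotating $(g,g')$ through $45^\circ$. By Jensen's inequality, we may replace $gg^T-\mathbf I$ by $gg'^T$ throughout one group, at the cost of a factor two.

After doing this in every group, the array becomes $\frac1N\prod_j(\Gamma_j)_{i_ji_{j+1}}$, with indices taken cyclically. Here the matrices $\Gamma_j=G_j'\mathbf C_N^{e_j+1}G_{j+1}^T$ are independent, and the $G_j,G_j'$ are $m\times N$ standard Gaussian matrices.

Given $G_{j+1}$, the rows of $\Gamma_j$ are independent Gaussian vectors with covariance at most $C\|G_{j+1}\|^2\mathbf I$. The array is linear in $\Gamma_j$, so adding independent centered Gaussian noise to $\Gamma_j$ can only increase the expected seminorm. Since $\mathrm E\|G_{j+1}\|\le C\sqrt m$, we obtain
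$$\mathrm E\|A\|_{d-3}\le Cm^{r/2-1}\,\mathrm E\Big\|\Big(\prod_{j=1}^r(\Xi_j)_{i_ji_{j+1}}\Big)\Big\|_{d-3},\tag{7}$$
where the $\Xi_j$ are independent $m\times m$ standard Gaussian matrices.

For $r=2$, the array on the right is a matrix with independent centered entries. The fourth trace moment bounds its expected spectral norm by $O(m^{3/4})$, so (5) shows that (7) is $O(m^{-1/4})$.

For $r=4$, apply Lemma 2 with $B=\Xi_3$ and $\ell=\lfloor(d-3)/2\rfloor$. For $r=3$, apply it with $B=\mathbf I$ and $z_l=1$. In both cases, (7) is at most $C\log d/\sqrt d$ for large $m$. ∎

## Appendix C: Proof of Proposition 1

Let $\pi_l$ be the monic orthogonal polynomials for the weight $(1-t)^{n-2K}$ on $[0,1]$, and let $h_l$ be their squared norms. For a partition $\lambda$ with at most $K$ parts, put $l_i=\lambda_i+K-i$ and
$$J_\lambda(\zeta)=\frac{\det[\pi_{l_i}(\zeta_j)]}{\det[\zeta_j^{K-i}]}\prod_{i=1}^K\Big(\frac{h_{K-i}}{h_{l_i}}\Big)^{1/2}.\tag{8}$$
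These polynomials are orthonormal under $\mu_0$. We use the following classical facts [24], [25].

- The $L^2$ space of rank-$K$ projectors under Haar measure is the orthogonal sum of irreducible $U(n)$-modules $V_\lambda$, of highest weights $(\lambda_1,\dots,\lambda_K,0,\dots,0,-\lambda_K,\dots,-\lambda_1)$.
- Polynomials of degree at most $D$ in the entries of $P$ lie in $\bigoplus_{|\lambda|\le D}V_\lambda$.
- With $d_\lambda=\dim V_\lambda$, the reproducing kernel of $V_\lambda$ is $\mathcal K_\lambda(P,P')=\sqrt{d_\lambda}\,J_\lambda(\zeta(P,P'))$, and $\mathcal K_\lambda(P,P)=d_\lambda$.
- The multiples of $\mathcal K_\lambda(\cdot,P')$ are the only elements of $V_\lambda$ fixed by the stabilizer of $P'$.

The main estimate bounds $J_\lambda$ in terms of the deviation $\rho$ of the power sums. Its first step is a Jacobi–Trudi type identity; compare [26].

**Lemma 4.** *If $1\le q=|\lambda|\le K/2$ and $\zeta\in[0,1]^K$, then $|J_\lambda(\zeta)|\le\big(C(\rho(\zeta)+q)\big)^q$, where $C$ depends only on $\kappa$.*

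*Proof.* With $\beta=n-2K$, the Jacobi recurrence coefficients are [27]
$$\frac{h_l}{h_{l-1}}=\frac{l^2(l+\beta)^2}{(2l+\beta)^2\big((2l+\beta)^2-1\big)}.$$
They are bounded below by a positive constant for $K/2\le l\le2K$. Hence the product in (8) is at most $C^q$.

*A smaller determinant.* By continuity, assume that the $\zeta_i$ are distinct. Put $\chi(t)=\prod_i(t-\zeta_i)$ and $L=\lambda_1\le q$, and expand
$$t^j\chi=\sum_{s\ge0}c_{j,s}\,\pi_{K+j-s},\qquad0\le j<L,$$
with $c_{j,s}=0$ for $s<0$.

Compute the determinant of the family $\pi_{l_1},\dots,\pi_{l_K},\chi,\dots,t^{L-1}\chi$ in the two bases
$$(\pi_0,\dots,\pi_{K+L-1})\quad\text{and}\quad(1,\dots,t^{K-1},\chi,\dots,t^{L-1}\chi).$$
The change of basis is unitriangular, so the two results agree. In the second basis, the result is the determinant of the remainders of the $\pi_{l_i}$ modulo $\chi$. Evaluating these remainders at the $\zeta_j$ gives
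$$\frac{\det[\pi_{l_i}(\zeta_j)]}{\det[\zeta_j^{K-i}]}=\pm\det\big[c_{j,K+j-l}\big],\tag{9}$$
where $0\le j<L$ and $l$ ranges over $\{0,\dots,K+L-1\}\setminus\{l_1,\dots,l_K\}$.

In every term on the right, the second indices $s_j=K+j-l$ sum to $q$. A nonzero term has all $s_j\ge0$ and is determined by these indices. There are therefore at most $\binom{q+L-1}q\le4^q$ nonzero terms.

*The coefficients.* Write $p_r(\pi_l)$ for the $r$-th power sum of the zeros of $\pi_l$. Interlacing gives $0\le p_r(\pi_{l+1})-p_r(\pi_l)\le1$.

Let $\mathcal J$ be the tridiagonal matrix of multiplication by $t$ in the orthonormal polynomial basis, and let $\mathcal J_K$ be its leading $K\times K$ block. Then
$$\mathrm E_{\mu_0}p_r=\sum_{l<K}(\mathcal J^r)_{ll},\qquad p_r(\pi_K)=\operatorname{tr}\mathcal J_K^r.$$
The diagonal entries lie in $[0,1]$ and agree for $l<K-r$, so these two quantities differ by at most $r$. With $\varrho=\rho(\zeta)+q+2$, it follows that $|p_r(\zeta)-p_r(\pi_{K+j})|\le\varrho^r$ for all $r$.

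Set $z=1/t$. For $0\le s\le q$, the identities
$$\frac{t^j\chi}{\pi_{K+j}}=\exp\sum_{r\ge1}\frac{p_r(\pi_{K+j})-p_r(\zeta)}r\,z^r,\qquad\frac{\pi_{K+j-s}}{\pi_{K+j}}=z^s\exp\sum_{r\ge1}\frac{p_r(\pi_{K+j})-p_r(\pi_{K+j-s})}r\,z^r$$
hold as power series. Both exponentials are dominated coefficientwise by $\exp\sum_r(\varrho z)^r/r=(1-\varrho z)^{-1}$.

Divide the expansion of $t^j\chi$ by $\pi_{K+j}$ and compare the coefficients of $z^s$. This gives
$$|c_{j,s}|\le\varrho^s+\sum_{s'<s}|c_{j,s'}|\varrho^{s-s'},$$
and hence $|c_{j,s}|\le(2\varrho)^s$ by induction. Thus (9) is at most $(8\varrho)^q$ in absolute value. ∎

*Proof of Proposition 1.* Let $g$ have degree at most $D=n^{1/20}$. Average $g(\iota(UR))$ over $R$ and the extra Gaussian columns. The result is a polynomial in $U,\bar U$ that is invariant under right unitary multiplication. By the first fundamental theorem of invariant theory, it is a polynomial $\bar g$ of degree at most $D$ in $P=UU^\dagger$. Averaging preserves both expectations and does not increase the variance.

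Given $B$, the average of $\mathcal K_\lambda(\cdot,P)$ under the planted law is fixed by the stabilizer of $\Pi_B$. It is therefore a multiple of $\mathcal K_\lambda(\cdot,\Pi_B)$. Evaluation at $\Pi_B$ identifies the multiple as $\mathrm E_\mu J_\lambda/\sqrt{d_\lambda}$.

Now average over $B$, and use the reproducing property and the Cauchy–Schwarz inequality. With $B'$ an independent copy of $B$,
$$\operatorname{Adv}_D^2\le\sum_{1\le|\lambda|\le D}(\mathrm E_\mu J_\lambda)^2\ \frac{\mathrm E\,J_\lambda(\zeta(\Pi_B,\Pi_{B'}))}{\sqrt{d_\lambda}}.\tag{10}$$
We bound the three factors for $|\lambda|=q\le D$.

First, Lemma 4 and the hypothesis give $|\mathrm E_\mu J_\lambda|\le(Cn^{1/5})^q$.

Second, $\zeta(\Pi_B,\Pi_{B'})$ consists of $|B\cap B'|$ ones and otherwise zeros. Since $\mathrm E_{\mu_0}p_1=K^2/n$, this vector satisfies
$$\rho\le\big||B\cap B'|-K^2/n\big|+\sqrt K.$$
Hoeffding's inequality for sampling without replacement and Lemma 4 give
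$$\mathrm E\big|J_\lambda(\zeta(\Pi_B,\Pi_{B'}))\big|\le(C\sqrt{nq})^q.$$

Third, every factor in Weyl's dimension formula is at least one. Let $r$ be the number of nonzero parts of $\lambda$, and keep only the factors that pair a nonzero entry of the highest weight with a zero entry. This yields
$$d_\lambda\ge\prod_{i=1}^r\prod_{u=1}^{\lambda_i}\Big(\frac{n-r-i+u}{r-i+u}\Big)^2\ge\Big(\frac n{2q}\Big)^{2q}.$$

There are at most $2^q$ partitions of $q$. Substituting in (10),
$$\operatorname{Adv}_D^2\le\sum_{q=1}^D\big(Cq^{3/2}n^{-1/10}\big)^q\le\sum_{q\ge1}\big(Cn^{-1/40}\big)^q\to0.\qquad∎$$

## Appendix D: Proof of Theorem 3

We use the notation of Appendix A-C with $v=1$. Let $Z_{B^c}$ be standard complex Gaussian. Independently, let $Z_B$ be bi-invariant with squared singular values $K\vartheta_1,\dots,K\vartheta_K$. The contaminated sample is $\mathbf Y=\iota(Z)$.

The projector $P$ onto the columns of $Z$ has the planted law associated with some $\mu$. Its angles are $\zeta_i=r_i/(1+r_i)$, where the $r_i$ are the eigenvalues of $Z_B(Z_{B^c}^\dagger Z_{B^c})^{-1}Z_B^\dagger$. Given $Z_B$, their law depends only on $\vartheta$.

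Outside an event of exponentially small probability, the spectrum of $Z_{B^c}^\dagger Z_{B^c}/n$ lies within $3\sqrt\kappa$ of $1$ [23]. After ordering, we then have $r_i=\kappa\vartheta_i(1+O(\sqrt\kappa))$. Consequently,
$$\zeta_i/\kappa=\vartheta_i+O(\sqrt\kappa)\quad\text{whenever }\vartheta_i\le5.\tag{11}$$

**Matching four moments.** The law $\mu_0$ corresponds to a Gaussian $Z_B$. In that case, the $\vartheta_i$ are at most $5$ with probability tending to one, and their empirical measure converges to the Marchenko–Pastur law of ratio one.

Let $y_1^*,\dots,y_4^*\in(0,4)$ and $w_1,\dots,w_4>0$ be the nodes and weights of the four-point Gauss quadrature of this law. Put $\Phi(y)=(\sum_jw_jy_j^r)_{r=1}^4$. By (11), the target vector
$$\mathbf m=\big(K^{-1}\kappa^{-r}\mathrm E_{\mu_0}p_r\big)_{r=1}^4$$
equals $\Phi(y^*)+O(\sqrt\kappa)+o(1)$.

Give $\lceil\kappa^5K\rceil$ of the $\vartheta_i$ the value $6\Lambda_n^2n/K$. Give the others the values $y_1,\dots,y_4$ in proportions $w_1,\dots,w_4$, up to rounding. The map
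$$\Psi(y)=\big(K^{-1}\kappa^{-r}\mathrm E_\mu p_r\big)_{r=1}^4$$
is continuous. Since $\zeta_i\le1$, the large $\vartheta_i$ contribute at most $\kappa+o(1)$ to each coordinate. Thus $\Psi=\Phi+O(\sqrt\kappa)+o(1)$ on a fixed small ball around $y^*$, uniformly in $\Lambda_n$.

The Jacobian of $\Phi$ at $y^*$ is a rescaled Vandermonde matrix, so $\Phi$ is locally invertible. For small $\kappa$ and large $n$, the map $y\mapsto\Phi^{-1}(\mathbf m+\Phi(y)-\Psi(y))$ sends the closed ball into itself. Brouwer's theorem provides a fixed point, at which
$$\mathrm E_\mu p_r=\mathrm E_{\mu_0}p_r,\qquad r\le4.$$

**Fluctuations.** For full-rank $Z,Z'$ with column projectors $P,P'$,
$$\|P-P'\|_F=\sqrt2\,\|(\mathbf I-P')P\|_F\le\sqrt2\,\|Z-Z'\|_F/\sigma_{\min}(Z).$$
Fix $Z_B$. By the Hoffman–Wielandt inequality, each $p_r$ with $r\le4$ is then an $O(1)$-Lipschitz function of $Z_{B^c}$ on the set $\{\sigma_{\min}(Z_{B^c})\ge\sqrt n/2\}$. The complement of this set has exponentially small probability, and $0\le p_r\le K$.

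Gaussian concentration, applied to a Lipschitz extension, gives $\mathrm E_\mu|p_r-\mathrm E_\mu p_r|^q\le(C\sqrt q)^q$ for $q\le n^{1/20}$. The hypothesis of Proposition 1 follows.

**The test.** Let $\mathbb P_n$ be the law of $\mathbf Y'=\iota(UR_n)$. Under $\mu_0$, this matrix has law $\mathbb W_n$. Proposition 1 therefore shows that $\mathbb P_n$ is low-degree indistinguishable from $\mathbb W_n$. Since $UR_n$ and $Z$ have the same complex column space, we may couple the samples so that $\mathbf Y'=\mathbf YA$ for an invertible real matrix $A$.

Let $\mathcal N(\mathbf Y)$ be the number of positive eigenvalues of
$$\frac1n\mathbf Y^T\mathbf Y-5\Lambda_n\hat{\mathbf C}(\mathbf Y).$$
By equivariance and Sylvester's law of inertia, $\mathcal N(\mathbf Y')=\mathcal N(\mathbf Y)$. Choose $\gamma>0$ with $3\gamma N\le\kappa^5K$ for large $n$. The following statements hold with probability tending to one.

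On clean data, $\|\mathbf Y^T\mathbf Y/n\|<5$, while $\hat{\mathbf C}\succeq\Lambda_n^{-1}\mathbf I$ on a subspace of codimension at most $\gamma N$. Hence $\mathcal N\le\gamma N$.

On contaminated data, $\mathbf Y_B\mathbf Y_B^T\succeq2\operatorname{Re}(Z_BZ_B^\dagger)\succeq Z_BZ_B^\dagger$. Therefore $\mathbf Y^T\mathbf Y/n$ has at least $3\gamma N$ eigenvalues that are at least $6\Lambda_n^2$. Also, $\hat{\mathbf C}\preceq\Lambda_n\mathbf I$ on a subspace of codimension at most $\gamma N$. Intersecting the two subspaces gives $\mathcal N\ge2\gamma N$.

Comparing $\mathcal N$ with $3\gamma N/2$ thus distinguishes $\mathbb P_n$ from $\mathbb W_n$. ∎
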